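\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\hq}{/\!\!/}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sss}{\sigma\text{-ss}}

\title[A Short Proof of the Master Space Theorem]{A Short Proof of the Master Space Theorem\\ for Moduli Spaces of Sheaves}
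\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Greb, Ross and Toma showed that any finite collection of moduli spaces of multi-Gieseker-semistable sheaves of fixed type can be obtained by Geometric Invariant Theory (GIT) from one affine scheme of quiver representations. We give a short proof of this theorem, for the same master space and in the same generality, which does not presuppose the construction of the moduli spaces. A finiteness property of monomial ideals replaces the Le Potier--Simpson estimates, Jordan--H\"older filtrations are not needed, and degenerate stability parameters are handled by comparing scheme-theoretic images.
\end{abstract}

\maketitle

The moduli space $\cM_L$ of Gieseker-semistable sheaves on a projective scheme $X$ depends on a polarisation $L$. One would like to study this dependence by variation of GIT, in the sense of Thaddeus \cite{Thaddeus} and Dolgachev--Hu \cite{DolgachevHu}, but in Simpson's construction \cite{Simpson} the parameter space itself changes with $L$. Matsuki and Wentworth \cite{MatsukiWentworth} overcame this on surfaces, and Schmitt \cite{Schmitt} obtained partial results in higher dimension. The general case was settled by Greb, Ross and Toma \cite{GRT19}, using their earlier paper \cite{GRT16} and the method of \'Alvarez-C\'onsul and King \cite{ACK}.

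Their theorem concerns several polarisations $L_1,\dots,L_{j_0}$ at once. A \emph{stability parameter} is a non-zero vector $\sigma\in\mathbb Q_{\ge0}^{j_0}$, and it is \emph{degenerate} if one of its entries vanishes. Multi-Gieseker-semistability, or \emph{$\sigma$-semistability}, is defined like Gieseker-semistability, with $\sum_j\sigma_j\chi(E\otimes L_j^t)$ in place of the Hilbert polynomial. We fix a topological type $\tau$ and write $\cM_\sigma$ for the moduli space of $\sigma$-semistable sheaves of this type.

\begin{theorem*}[The master space theorem of Greb--Ross--Toma, Theorem \ref{thm:master}]
Let $\Sigma$ be a finite set of stability parameters, possibly degenerate, for each of which the semistable sheaves of type $\tau$ form a bounded set. Then there is an affine scheme $Y$ of quiver representations, acted on by a product $G$ of general linear groups, such that
\[
\cM_\sigma\cong Y\hq_{\theta_\sigma}G\qquad\text{for all }\sigma\in\Sigma .
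\]
\end{theorem*}

The scheme $Y$, the group $G$ and the weights $\theta_\sigma$ will be exactly those of \cite{GRT19}. Taking the standard basis vectors as parameters gives the following.

\begin{corollary*}[Change of polarisation, Corollary \ref{cor:master}]
Any two Gieseker moduli spaces of sheaves of type $\tau$ on $X$ are joined by a finite chain of Thaddeus-flips.
\end{corollary*}

The proof in \cite{GRT19} has two layers. The first is the case of non-degenerate parameters, imported from \cite{GRT16}. It comprises a categorical embedding theorem, a comparison of semistability based on the Le Potier--Simpson estimates, a comparison of Jordan--H\"older filtrations, and the construction and properness of the moduli spaces. The second layer treats degenerate parameters. There the quotient is taken in two stages, and the intermediate quotient is identified by gluing local sections to an inverse morphism. We shorten both layers, by means of three observations.

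\begin{enumerate}
\item No estimate for the number of sections of a subsheaf is needed. The inequality required for GIT is obvious for each single subsheaf. It holds uniformly because, by a theorem of Maclagan \cite{Maclagan}, every sequence of monomial ideals has a decreasing subsequence (Lemma \ref{lem:uniform}).
\item For a non-degenerate parameter, Langton's theorem and Nakayama's lemma show directly that the semistable sheaves form a closed subscheme of the semistable representations (Section \ref{sec:second}). Existence and projectivity of $\cM_\sigma$ follow, with no discussion of $S$-equivalence or orbit closures.
\item For any parameter, $Y\hq_{\theta_\sigma}G$ and $\cM_\sigma$ are both the scheme-theoretic image of one morphism, so no map between them has to be constructed (Section \ref{sec:master}).
\end{enumerate}

The third observation replaces Sections 2 and 3 of \cite{GRT19} and the proof in its Section 4 by about half a page. The first two remove the dependence on \cite{GRT16}: no theorem of either paper is used below. Apart from foundational material, we quote only Grothendieck's boundedness lemma, King's description of semistable quiver representations, and Maclagan's theorem.

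Much of the framework is borrowed. The quiver, the weights and the master space come from \cite{GRT16,GRT19}. Passing from a subrepresentation to the subsheaf it generates, and recovering a sheaf from a multiplication map, are standard devices from \cite{Simpson,ACK}. Lemma \ref{lem:langton} is the theorem of Langton \cite{Langton} and Maruyama \cite{Maruyama}, whose method also gives properness in \cite{ACK,GRT16}; we include a proof adapted from \cite[Theorem 2.B.1]{HL}. Lemma \ref{lem:rows} is in substance the opening remark of \cite[Section 3]{GRT19}. We know of no earlier use of Maclagan's theorem in this context. It does not yield an explicit bound for the twist needed in the construction.

\subsubsection*{Global Assumption}
The ground field $k$ is algebraically closed of characteristic zero. Schemes are of finite type over $k$, sheaves on $X$ are coherent, and fibres of families are taken over closed points.

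\section{Preliminaries on sheaves, monomial ideals and quiver representations}

\subsection{Preliminaries on sheaves}\label{sec:sheaves}
Let $X$ be a projective scheme and let $L_j$, $j\in I=\{1,\dots,j_0\}$, be very ample line bundles on it. Ample bundles may be replaced by a common power without affecting semistability. Let $\tau$ be the topological type of a non-zero sheaf, as defined in \cite[Definition 1.4]{GRT16}. All that matters is that the type is locally constant in flat families and determines the polynomials $P_j(t)=\chi(E\otimes L_j^t)$. Let $d$ be their common degree. Polynomials are ordered by their values at $t\gg0$.

We call a sheaf \emph{$p$-regular} if it is $p$-regular, in the sense of Castelnuovo--Mumford, for every $L_j$. We use the following facts from \cite[Section 1.7]{HL}. If $E$ is $p$-regular and $t\ge p$, then $E\otimes L_j^t$ is globally generated and has no higher cohomology. Moreover, $\bigoplus_{t\ge p}H^0(E\otimes L_j^t)$ is generated in degree $p$ over $\operatorname{Sym}H^0(L_j)$. The $p$-regular sheaves of type $\tau$ form a bounded set. The members of any bounded set have finitely many Hilbert polynomials and are all $p$-regular for $p\gg0$.

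For $d\ge1$, the \emph{slope} of a polynomial $a_dt^d+a_{d-1}t^{d-1}+\cdots$ with $a_d>0$ is $a_{d-1}/a_d$. \emph{Grothendieck's lemma} \cite[Lemma 1.7.9]{HL} says the following. Fix $j$ and a constant, and let $E$ range over a bounded set of $d$-dimensional sheaves. Then the purely $d$-dimensional quotients of $E$ whose $L_j$-Hilbert polynomial has slope at most that constant form a bounded set. The corresponding kernels are then bounded too, as they are parametrised by finitely many Quot schemes.

\subsection{Multi-Gieseker stability}
Fix a stability parameter $\sigma$. For a sheaf $F$ of dimension at most $d$, let $P_F(t)=\sum_j\sigma_j\chi(F\otimes L_j^t)$, and let $r_F\ge0$ be its coefficient of $t^d$. For sheaves of type $\tau$ we write simply $P$ and $r$. Put
\[
\delta_F:=P_F-\frac{r_F}{r}\,P .
\]
This polynomial has degree less than $d$, is additive in short exact sequences, and vanishes for sheaves of type $\tau$. Since $\sigma$ is rational, the numbers $r_F$ and the coefficients of $\delta_F$ have a common denominator independent of $F$. If $F\neq0$ has dimension less than $d$, then $\delta_F=P_F>0$.

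A sheaf $E$ of type $\tau$ is \emph{$\sigma$-semistable} if it is pure and $P_F/r_F\le P/r$ for all non-zero $F\subset E$. By the last remark, these two conditions together are equivalent to
\[
\delta_F\le0\quad\text{for all }F\subset E .
\]
The \emph{moduli space} $\cM_\sigma$ is the scheme corepresenting the functor of isomorphism classes of flat families of $\sigma$-semistable sheaves of type $\tau$. Its existence will be part of what we prove.

A subsheaf $F\subset E$ is \emph{saturated} if $E/F$ has no non-zero subsheaf of dimension less than $d$. Passing to the saturation does not decrease $\delta_F$.

\begin{lemma}[Destabilising subsheaves]\label{lem:destab}
As $E$ ranges over a bounded set of sheaves of type $\tau$, the saturated $F\subset E$ with $\delta_F>0$ form a bounded set. In particular, $\max_{F\subset E}\delta_F$ exists for each $E$.
\end{lemma}

\begin{proof}
For such an $F$ we have $\delta_{E/F}<0$. Hence $d\ge1$, the quotient $E/F$ is purely $d$-dimensional, and the slope of $P_{E/F}$ is at most that of $P$. The slope of $P_{E/F}$ is a weighted mean of the slopes of the $L_j$-Hilbert polynomials of $E/F$, so one of these obeys the same bound. Now apply Grothendieck's lemma for each $j$.
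\end{proof}

\subsection{Monomial ideals}\label{sec:monomial}
\emph{Maclagan's theorem} \cite[Theorem 1.1]{Maclagan} states that any infinite set of monomial ideals of $k[x_1,\dots,x_N]$ has two distinct members of which one contains the other. Its proof is a page of combinatorics. Strictly increasing chains of ideals are finite, so by Ramsey's theorem it follows that \emph{every sequence of monomial ideals has a weakly decreasing subsequence}. Extracting repeatedly, we get the same for tuples of monomial ideals of a fixed length, ordered componentwise.

We combine this with a classical fact of Macaulay \cite[Theorem 15.26]{Eisenbud}. A graded submodule of a finitely generated free graded module over a polynomial ring has the same Hilbert function as its initial submodule. The latter has the form $\bigoplus_s\mathfrak a_se_s$, where the $e_s$ are the basis vectors and the $\mathfrak a_s$ are monomial ideals.

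\subsection{Quiver representations}
Fix integers $m>n$ for which all $P_j(n)$ and $P_j(m)$ are positive, and put $H_{ij}=H^0(L_i^{-n}\otimes L_j^m)$. Let $J\subset I$ be non-empty. A \emph{$J$-module} $M$ consists of finite-dimensional vector spaces $V_j,W_j$ and linear maps $\phi_{ij}\colon V_i\otimes H_{ij}\to W_j$, for $i,j\in J$. In other words, it is a representation of the rows indexed by $J$ in the quiver of \cite{GRT16}. A sheaf $F$ gives a $J$-module $\Phi_J(F)$ with
\[
V_j=H^0(F\otimes L_j^n),\qquad W_j=H^0(F\otimes L_j^m),
\]
the maps being multiplication. The functor $\Phi_J$ is left exact. The representation space and the group acting on it by change of bases are
\[
R_J=\bigoplus_{i,j\in J}\Hom\bigl(k^{P_i(n)}\otimes H_{ij},k^{P_j(m)}\bigr),\qquad
G_J=\prod_{j\in J}GL_{P_j(n)}\times GL_{P_j(m)} .
\]
When $J=I$ we omit the subscript.

\subsection{Geometric Invariant Theory}\label{sec:GIT}
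Let $\theta(M)=\sum_v\theta_v\dim M_v$, where $M_v$ runs through the spaces $V_j,W_j$ and $\theta_v\in\mathbb Q$. Assume that $\theta$ vanishes on the modules in $R_J$. Such a module is \emph{$\theta$-semistable} if $\theta\le0$ on all its submodules, or equivalently if $\theta\ge0$ on all its quotients. Let $\psi(g)=\prod_v\det(g_v)^{-b\theta_v}$, where the integer $b>0$ clears denominators. \emph{King's theorem} \cite[Propositions 3.1 and 4.3]{King} says that a point of $R_J$ is $\theta$-semistable if and only if some semi-invariant of weight $\psi^\ell$, $\ell>0$, is non-zero at it. The open set of these points has the projective good quotient
\[
R_J\hq_\theta G_J=\operatorname{Proj}\bigoplus\nolimits_{\ell\ge0}k[R_J]^{G_J,\psi^\ell}.
\]
If $\sigma_j=0$ for all $j\notin J$, this applies to the weight
\[
\theta_\sigma(M)=\frac{\sum_{j\in J}\sigma_j\dim V_j}{P(n)}-\frac{\sum_{j\in J}\sigma_j\dim W_j}{P(m)},
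\]
whose semistable locus we denote by $R_J^{\sss}$.

For a morphism of schemes, $\im$ will denote the scheme-theoretic image. It commutes with flat base change, in particular with restriction to an open subset of the target. It does not change if the morphism is precomposed with a faithfully flat one. In characteristic zero, taking invariants is exact. Hence every invariant closed subscheme $Z$ of the $\theta$-semistable locus has a good quotient, namely
\begin{equation}\label{eq:image}
Z\hq G_J=\im\bigl(Z\to R_J\hq_\theta G_J\bigr).
\end{equation}
For an invariant closed subscheme $Y\subset R$, the GIT quotient $Y\hq_\theta G$ is the good quotient of the $\theta$-semistable part of $Y$.

\section{Framed families}

\subsection{Setup}
Assume that the $\sigma$-semistable sheaves of type $\tau$ form a bounded set, and fix any $p$ for which they are all $p$-regular. Let $\cS$ be the bounded set of all $p$-regular sheaves of type $\tau$, and let $m>n\ge p$.

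For a flat family $\cE$ of sheaves in $\cS$ over a scheme $S$, we define $\Phi_J(\cE)$ by taking direct images to $S$. Its components $V_j,W_j$ are vector bundles whose formation commutes with base change. A \emph{$J$-frame} of $\cE$ is a trivialisation of each of them.

The functor of $J$-framed families is represented by a quasi-projective scheme $Q_J$. Indeed, fix $i\in J$. Families with a trivialisation of $V_i$ alone are represented by an open subscheme of the Quot scheme of $k^{P_i(n)}\otimes L_i^{-n}$. It consists of the quotients $E\in\cS$ for which $k^{P_i(n)}\to H^0(E\otimes L_i^n)$ is bijective. Over this scheme, $Q_J$ is the fibre product of the frame bundles of the other components.

Writing the maps $\phi_{ij}$ in the frame gives a $G_J$-equivariant morphism
\[
f_J\colon Q_J\to R_J .
\]
Forgetting the rows outside $J$ gives a linear projection $\pi\colon R\to R_J$ and a morphism $q\colon Q\to Q_J$, with $\pi\circ f=f_J\circ q$. The morphism $q$ is a product of frame bundles, hence faithfully flat. Let $Q_J^{[\sss]}\subset Q_J$ be the locus where the sheaf is $\sigma$-semistable, so that $Q^{[\sss]}=q^{-1}(Q_J^{[\sss]})$.

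\subsection{The main technical result}

\begin{proposition}[Semistable sheaves among semistable modules]\label{prop:main}
Let $J=\{j\mid\sigma_j>0\}$. For $m\gg n\gg p$ the following hold.
\begin{enumerate}
\item A sheaf $E\in\cS$ is $\sigma$-semistable if and only if $\Phi_J(E)$ is $\theta_\sigma$-semistable. In particular, $Q_J^{[\sss]}$ is open in $Q_J$.
\item The morphism $f_J\colon Q_J^{[\sss]}\to R_J^{\sss}$ is a closed immersion.
\end{enumerate}
\end{proposition}

This is essentially the information that \cite{GRT19} takes from \cite[Theorems 8.1 and 10.1]{GRT16}. We prove it in Section \ref{sec:proof}, after drawing one consequence.

\begin{corollary}[The moduli space as an image]\label{cor:moduli}
In this situation $\cM_\sigma$ exists, is projective, and is given by
\[
\cM_\sigma\cong\im\bigl(Q_J^{[\sss]}\to R_J\hq_{\theta_\sigma}G_J\bigr).
\]
\end{corollary}

\begin{proof}
By Proposition \ref{prop:main}(2) and \eqref{eq:image}, the right-hand side is a good quotient of $Q_J^{[\sss]}$, and so a categorical one. Every flat family of $\sigma$-semistable sheaves of type $\tau$ has $J$-frames Zariski-locally, and two frames differ by a morphism to $G_J$. Thus natural transformations from the moduli functor to a scheme correspond to $G_J$-invariant morphisms from $Q_J^{[\sss]}$ to that scheme. The categorical quotient therefore corepresents the functor.
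\end{proof}

\section{Proof of the main technical result}\label{sec:proof}

\subsection{Proving the first statement of Proposition \ref{prop:main}}\label{sec:first}
For $F\subset E\in\cS$ and $t\ge p$ put
\[
\epsilon_F(t):=\frac{\sum_j\sigma_jh^0(F\otimes L_j^t)}{P(t)}-\frac{r_F}{r}.
\]
If $F$ is $t$-regular, then $\epsilon_F(t)=\delta_F(t)/P(t)$. So the next lemma is clear for each single $F$, and its content is that the bound on $n$ is uniform.

\begin{lemma}[Uniformity]\label{lem:uniform}
For $n\gg p$, all subsheaves $F$ of all $E\in\cS$ satisfy
\[
\delta_F=0\ \Longrightarrow\ \epsilon_F(n)\le0,\qquad\qquad
\delta_F<0\ \Longrightarrow\ \epsilon_F(n)<0 .
\]
\end{lemma}

\begin{proof}
Let $\Lambda_j$ be the free graded module over $\operatorname{Sym}H^0(L_j)$ with $P_j(p)$ generators of degree $p$. Given $F\subset E\in\cS$, choose a graded surjection $\Lambda_j\to\bigoplus_{t\ge p}H^0(E\otimes L_j^t)$, and let $U_j\subset\Lambda_j$ be the preimage of $\bigoplus_{t\ge p}H^0(F\otimes L_j^t)$. Then
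\begin{equation}\label{eq:hilbert}
h^0(F\otimes L_j^t)=\dim(U_j)_t-\dim(\Lambda_j)_t+P_j(t)\qquad\text{for }t\ge p,
\end{equation}
and the last two terms depend neither on $E$ nor on $F$. Taking the initial submodules of all the $U_j$, we attach to $F\subset E$ a tuple of monomial ideals of fixed length.

Suppose that one of the two implications fails for $F_\nu\subset E_\nu$ at $n=n_\nu$, where $n_\nu\to\infty$. The numbers $r_{F_\nu}\in[0,r]$ take finitely many values. By Section \ref{sec:monomial} we may therefore pass to a subsequence along which $r_{F_\nu}$ is constant and the tuples decrease weakly. By \eqref{eq:hilbert}, we then have $\epsilon_{F_1}(t)\ge\epsilon_{F_\nu}(t)$ for all $\nu$ and all $t\ge p$. So the same implication fails for the single sheaf $F_1$ at every $n_\nu$. This is absurd once $F_1$ is $n_\nu$-regular.
\end{proof}

\emph{Choice of $n$.} Take $n$ so large that Lemma \ref{lem:uniform} holds, and that every saturated $F\subset E\in\cS$ with $\delta_F>0$ is $n$-regular and has $\delta_F(n)>0$. The latter is possible by Lemma \ref{lem:destab}.

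\emph{Choice of $m$.} Given $E\in\cS$ and subspaces $V_i'\subset H^0(E\otimes L_i^n)$ for $i\in I$, let $F\subset E$ be the subsheaf they generate, and define $K$ by
\begin{equation}\label{eq:generated}
0\to K\to\bigoplus\nolimits_iV_i'\otimes L_i^{-n}\to F\to0 .
\end{equation}
As $\cS$ is bounded and the $V_i'$ vary in Grassmannians, the sheaves $F$ and $K$ so obtained form bounded sets. Take $m>n$ so large that they are all $m$-regular. Then
\begin{equation}\label{eq:onto}
\bigoplus\nolimits_iV_i'\otimes H_{ij}\to H^0(F\otimes L_j^m)\quad\text{is surjective for every }j,
\end{equation}
and
\begin{equation}\label{eq:theta}
\theta_\sigma(\Phi_J(F))=\epsilon_F(n)-\frac{\delta_F(m)}{P(m)} .
\end{equation}
Only finitely many pairs $(\epsilon_F(n),\delta_F)$ occur here, and the last term tends to zero as $m\to\infty$. We may thus also require that \eqref{eq:theta} has the sign of $\epsilon_F(n)$ whenever $\epsilon_F(n)\ne0$.

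\begin{proof}[Proof of Proposition \ref{prop:main}(1)]
If $E\in\cS$ is not $\sigma$-semistable, it has a saturated subsheaf $F$ with $\delta_F>0$. This $F$ is $n$-regular, so it occurs in \eqref{eq:generated} and has $\epsilon_F(n)=\delta_F(n)/P(n)>0$. Hence $\theta_\sigma(\Phi_J(F))>0$, and $\Phi_J(E)$ is not semistable.

Now let $E$ be $\sigma$-semistable. Let $M'=(V_j',W_j')_{j\in J}$ be a submodule of $\Phi_J(E)$, and let $F\subset E$ be generated by the $V_j'$. Then $V_j'\subset H^0(F\otimes L_j^n)$, while $W_j'\supset H^0(F\otimes L_j^m)$ by \eqref{eq:onto}. Therefore
\[
\theta_\sigma(M')\le\theta_\sigma(\Phi_J(F))\le0 .
\]
The second inequality follows from Lemma \ref{lem:uniform}, \eqref{eq:theta} and the choice of $m$, and it is strict if $\delta_F<0$. Thus $\Phi_J(E)$ is semistable.
\end{proof}

Since $\sigma_j>0$ for all $j\in J$, the first inequality is strict unless $M'=\Phi_J(F)$. So for $\sigma$-semistable $E$ and $M'\subset\Phi_J(E)$ we have also shown that
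\begin{equation}\label{eq:equality}
\theta_\sigma(M')\ge0\quad\Longrightarrow\quad M'=\Phi_J(F)\text{ for some }F\subset E\text{ with }\delta_F=0 .
\end{equation}

\subsection{Proving the second statement of Proposition \ref{prop:main}}\label{sec:second}
We keep $n$ and $m$ as above. A proper monomorphism is a closed immersion \cite[18.12.6]{EGA}, and we check these two properties in turn.

\begin{lemma}[Recovering a framed family]\label{lem:mono}
For every non-empty $J\subset I$, the morphism $f_J\colon Q_J\to R_J$ is a monomorphism.
\end{lemma}

\begin{proof}
Let $\cE$ be a $J$-framed family over $S$, and fix $i\in J$. The kernel $\mathcal K$ of the surjection $V_i\boxtimes L_i^{-n}\to\cE$ is flat over $S$. Its fibres occur in \eqref{eq:generated} and so are $m$-regular. Hence $\mathcal K\otimes L_i^m$ is generated by its direct image, which is $\ker\phi_{ii}$. The morphism $S\to R_J$ thus determines $\mathcal K$, and with it $\cE$ and the trivialisation of $V_i$.

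Two frames of $\cE$ that agree on $V_i$ and give the same morphism to $R_J$ differ by an automorphism of $\Phi_J(\cE)$ that is the identity on $V_i$. It is the identity on each $W_j$, because $\phi_{ij}$ is surjective by \eqref{eq:onto}. It is then the identity on each $V_j$: as $L_j^{m-n}$ is globally generated, the map $V_j\to W_j\otimes H_{jj}^\vee$ is injective.
\end{proof}

Properness can be tested on smooth curves. Let $C=\operatorname{Spec}A$ be a smooth connected affine curve, let $c\in C$ be a point whose ideal is generated by $z\in A$, and let $\cE^\circ$ be a flat family of $\sigma$-semistable sheaves of type $\tau$ over $C^\circ=C\setminus\{c\}$.

A \emph{model} is a coherent subsheaf $\cE$ of the direct image of $\cE^\circ$ on $X\times C$ that restricts to $\cE^\circ$. Models exist, by extension of coherent subsheaves. They have no $z$-torsion and so are flat over $C$. In particular the \emph{special fibre} $E=\cE/z\cE$ has type $\tau$. The \emph{modification of $\cE$ along $F\subset E$} is the preimage $\cE'\subset\cE$ of $F$. It is again a model, and its special fibre sits in an exact sequence
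\begin{equation}\label{eq:modification}
0\to E/F\xrightarrow{\ z\ }E'\to F\to0 .
\end{equation}

\begin{lemma}[Langton's theorem]\label{lem:langton}
Some model has a $\sigma$-semistable special fibre.
\end{lemma}

\begin{proof}
Otherwise the polynomial $\max_{F\subset E}\delta_F$ is positive for every model. As denominators are bounded, there is a smallest among the leading terms of these polynomials, say $at^e$, where $a>0$ and $0\le e<d$. Let $\bar\delta$ be obtained from $\delta$ by deleting all terms of degree less than $e$. Then every model satisfies $\max_{F\subset E}\bar\delta_F\ge at^e$. We call it \emph{minimal} if equality holds; minimal models exist by the choice of $at^e$.

Given a minimal model $\cE$, choose $F\subset E$ maximal under inclusion with $\bar\delta_F=at^e$, and put $D=E/F$. Then $\bar\delta_D=-at^e$, and all non-zero subsheaves of $D$ have $\bar\delta<0$. In particular, $D$ is pure of dimension $d$. Let $\cE'$ be the modification along $F$. By \eqref{eq:modification}, every $F'\subset E'$ has $\bar\delta_{F'}\le at^e$, and equality forces $F'\cap D=0$. So $\cE'$ is again minimal, and $D$ injects into the quotient $D'$ obtained by repeating the construction. Iterating, we get models $\cE_0\supset\cE_1\supset\cdots$ and injections
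\[
z\colon D_\nu\to D_{\nu+1},\qquad\text{where }D_\nu=\cE_\nu/\cE_{\nu+1}.
\]

The numbers $r_{D_\nu}\le r$ increase weakly, so after dropping finitely many terms they are constant. Then $D_\nu/D_0$ has dimension less than $d$ and $\bar\delta=0$. Hence it is zero or has dimension less than $e$, and thus at most $d-2$. Push the $D_\nu$ forward by a linear projection to $\mathbb P^d$ whose centre misses their common support. They become an increasing chain of torsion-free sheaves that agree in codimension one. This chain lies in the double dual of its first member, so it is stationary. Dropping further terms, we may assume that all the maps $z\colon D_\nu\to D_{\nu+1}$ are bijective.

It follows that the $\cE_\nu$ induce the $z$-adic filtration on $\cE_0/\cE_\ell$. By the local criterion, $\cE_0/\cE_\ell$ is flat over $A/(z^\ell)$, with fibre $D_0$. So the point $[\cE_0/z\cE_0\to D_0]$ of the relative Quot scheme of $\cE_0$ over $C$ extends over $A/(z^\ell)$ for every $\ell$. Thus $z$ is not nilpotent on the connected component of this point, and that component has a point over $C^\circ$. This is a quotient of a $\sigma$-semistable fibre of $\cE^\circ$ with $\delta=\delta_{D_0}<0$, a contradiction.
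\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}(2)]
By Lemma \ref{lem:mono}, only properness remains. Suppose that $\cE^\circ$ has a $J$-frame such that $C^\circ\to R_J^{\sss}$ extends to a morphism $C\to R_J^{\sss}$. This means that the $A$-span $M\subset\Phi_J(\cE^\circ)$ of the frame is preserved by the maps $\phi_{ij}$, and that $M/zM$ is $\theta_\sigma$-semistable. To extend $C^\circ\to Q_J^{[\sss]}$ to $C$, we must find a model $\cE$ with $\sigma$-semistable special fibre and $\Phi_J(\cE)=M$.

For a model with $\sigma$-semistable special fibre $E$, all fibres lie in $\cS$. So $\Phi_J(\cE)$ is an $A$-lattice in $\Phi_J(\cE^\circ)$ whose reduction modulo $z$ is $\Phi_J(E)$. Such a model exists by Lemma \ref{lem:langton}, and after multiplying it by a negative power of $z$ we have $M\subset\Phi_J(\cE)$. Among all models with both properties, choose one for which $\Phi_J(\cE)/M$ has least length.

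The image of $M/zM$ in $\Phi_J(E)$ is a quotient of a semistable module, so it has $\theta_\sigma\ge0$. By \eqref{eq:equality}, it equals $\Phi_J(F)$ for some $F\subset E$ with $\delta_F=0$. Let $\cE'$ be the modification along $F$. All subsheaves of $F$ and of $E/F$ have $\delta\le0$, so $E'$ is $\sigma$-semistable by \eqref{eq:modification}. By left exactness, $\Phi_J(\cE')$ is the preimage of $\Phi_J(F)$ in $\Phi_J(\cE)$, that is,
\[
\Phi_J(\cE')=M+z\,\Phi_J(\cE).
\]
Minimality of the length now gives $\Phi_J(\cE)=M+z\,\Phi_J(\cE)$. Since $z$ is nilpotent on $\Phi_J(\cE)/M$, we conclude that $\Phi_J(\cE)=M$.
\end{proof}

\section{Master space construction}\label{sec:master}

Let $\Sigma\subset\mathbb Q_{\ge0}^{j_0}\setminus\{0\}$ be finite, and assume that the sheaves of type $\tau$ that are $\sigma$-semistable for some $\sigma\in\Sigma$ form a bounded set. Take any $p$ for which they are all $p$-regular. Then take $m\gg n\gg p$ as in Section \ref{sec:first}, for all $\sigma\in\Sigma$ at once.

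\begin{definition}[The master space]
Let $Y$ be the scheme-theoretic union
\[
Y:=\bigcup\nolimits_{\sigma\in\Sigma}\im\bigl(f\colon Q^{[\sss]}\to R\bigr).
\]
It is a $G$-invariant closed subscheme of the affine space $R$.
\end{definition}

\begin{remark}[Comparison with the original definition]
In \cite[Sections 1.7 and 1.9]{GRT19}, the symbol $Q^{[\sss]}$ denotes a locally closed subscheme of $R$. A morphism $S\to R$ factors through it exactly when the induced family of modules is isomorphic to $\Phi(\cE)$ for a flat family $\cE$ of $\sigma$-semistable sheaves of type $\tau$. These are the morphisms that lift to our $Q^{[\sss]}$, and the lift is unique by Lemma \ref{lem:mono}. So $f$ identifies the two schemes, and $Y$ is the master space of \cite[Definition 4.1]{GRT19}.
\end{remark}

\begin{lemma}[Rows of weight zero]\label{lem:rows}
Let $J=\{j\mid\sigma_j>0\}$. Then $R^{\sss}=\pi^{-1}(R_J^{\sss})$, and $\pi$ induces an isomorphism $R\hq_{\theta_\sigma}G\cong R_J\hq_{\theta_\sigma}G_J$.
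\end{lemma}

\begin{proof}
Regard $R_J$ as a direct summand of $R$. Let $\lambda(u)\in G$ act by $u^{-1}$ on $V_j$ and by $u$ on $W_j$ for $j\notin J$, and trivially on the other rows. It multiplies $\phi_{ij}$ by $1$, $u$ or $u^2$, according as none, one or both of the indices $i,j$ lie outside $J$. Hence $\lim_{u\to0}\lambda(u)x=\pi(x)$ for all $x\in R$. The character $\psi$ belonging to $\theta_\sigma$ factors through $G_J$, so it is trivial on $\lambda$. Every semi-invariant $s$ of weight $\psi^\ell$ on $R$ therefore satisfies $s=s\circ\pi$. Conversely, semi-invariants on $R_J$ pull back to semi-invariants on $R$. So $\pi^*$ identifies the two graded rings of semi-invariants, which gives both claims.
\end{proof}

\begin{theorem}[The master space theorem, {\cite[Theorem 4.2]{GRT19}}]\label{thm:master}
For every $\sigma\in\Sigma$ there is an isomorphism of schemes
\[
\cM_\sigma\cong Y\hq_{\theta_\sigma}G .
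\]
Consequently, any two of these moduli spaces are joined by a finite chain of Thaddeus-flips.
\end{theorem}

\begin{proof}
Fix $\sigma\in\Sigma$, let $J=\{j\mid\sigma_j>0\}$, and write $\cN$ for the quotient in Lemma \ref{lem:rows}. That lemma and Proposition \ref{prop:main}(1) give $f^{-1}(R^{\sss})=Q^{[\sss]}$. Now
\[
\im(Q^{[\sss]}\to R)\ \subset\ Y\ \subset\ \im(Q\to R),
\]
and both outer terms meet the open set $R^{\sss}$ in $\im(Q^{[\sss]}\to R^{\sss})$. So this image is $Y^{\sss}:=Y\cap R^{\sss}$, and we obtain
\[
Y\hq_{\theta_\sigma}G=\im\bigl(Y^{\sss}\to\cN\bigr)=\im\bigl(Q^{[\sss]}\to\cN\bigr)=\im\bigl(Q_J^{[\sss]}\to\cN\bigr)\cong\cM_\sigma .
\]
The four steps use, in order, \eqref{eq:image}, the description of $Y^{\sss}$ just given, the faithful flatness of $q\colon Q^{[\sss]}\to Q_J^{[\sss]}$, and Corollary \ref{cor:moduli}.

A \emph{Thaddeus-flip} is a diagram $Y\hq_{\theta_-}G\to Y\hq_{\theta_0}G\leftarrow Y\hq_{\theta_+}G$ induced by inclusions of the $\theta_\pm$-semistable loci in the $\theta_0$-semistable locus. Given $\sigma,\sigma'\in\Sigma$, consider the weights $(1-u)\theta_\sigma+u\theta_{\sigma'}$ for rational $u\in[0,1]$. Submodules of points of $R$ have only finitely many dimension vectors. Hence finitely many rational points divide $[0,1]$ into open intervals on each of which the semistable locus is constant. Since semistability is defined by weak inequalities, this locus is contained in the loci at both endpoints. These inclusions give the required chain.
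\end{proof}

\begin{corollary}[Change of polarisation, {\cite[Corollary 4.4]{GRT19}}]\label{cor:master}
For ample line bundles $L_1,L_2$ on $X$, the Gieseker moduli spaces $\cM_{L_1}$ and $\cM_{L_2}$ of sheaves of type $\tau$ are GIT quotients of one master space, and are joined by a finite chain of Thaddeus-flips.
\end{corollary}

\begin{proof}
Pass to very ample powers and take $\Sigma=\{(1,0),(0,1)\}$. The hypothesis of Theorem \ref{thm:master} holds because Gieseker-semistable sheaves with a fixed Hilbert polynomial form a bounded set \cite[Theorem 3.3.7]{HL}.
\end{proof}

\end{document}
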